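\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{ques}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Isomorphic Factorisations of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can the edges of a $d$-regular graph be split into $t$ isomorphic parts? It has been known since the 1980s that the obvious divisibility condition is sufficient for $d<t$, and that it almost never is for $d>2t$. Combining a random colouring with local recolouring, we prove that for large $t$ it is sufficient for all large connected graphs with $d<2t$. For these graphs, this settles the problem at every degree other than $2t$.
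\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring aim in graph theory is to cut a graph into pieces that all look the same. When the graph is complete, one can exploit its symmetries, and this leads to many classical constructions of designs. It is less clear what to expect of a graph that has no symmetry, and about which we know little more than its degrees.

An \emph{isomorphic factorisation} of a graph $G$ into $t$ parts is a partition of its edges into $t$ isomorphic spanning subgraphs, called factors. Plainly $t$ must divide $e(G)$, and Harary, Robinson and Wormald~\cite{HRW} proved that for complete graphs nothing more is needed. Ellingham and Wormald~\cite{EW} showed that the same holds for every $d$-regular graph with $d<t$, where the factors can be taken to be matchings. In the other direction, Wormald~\cite{W84} found by a counting argument that the degree cannot be much larger.

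\begin{theorem}\label{thm:wormald}
For fixed $t\ge2$ and $d>2t$, almost all labelled $d$-regular graphs have no isomorphic factorisation into $t$ parts.
\end{theorem}

These results leave open the range $t\le d\le 2t$. Early progress concerned its lower end: Ellingham and Wormald~\cite{EW} settled the case $d=t=3$, and Ellingham~\cite{E1,E2} treated several classes of graphs with $d=t$. The first case with $d>t$ is the subject of a 1987 conjecture of Wormald~\cite{W87}, that a cubic graph with an even number of edges splits into two isomorphic linear forests. Das, Pokrovskiy and Sudakov~\cite{DPS} proved a vertex analogue, Ando's conjecture, for large connected cubic graphs. Kronenberg, Letzter, Pokrovskiy and Yepremyan~\cite{KLPY} then proved Wormald's conjecture for the same graphs, while Schreib~\cite{Sch} has recently found disconnected counterexamples. For higher degrees, the following was proposed in~\cite{KLPY}.

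\begin{conj}\label{conj:klpy}
Let $d\ge3$ and $t=\lceil (d+1)/2\rceil$. Every large connected $d$-regular graph $G$ with $t\mid e(G)$ decomposes into $t$ isomorphic linear forests.
\end{conj}

This conjecture makes two demands. That the parts be linear forests is the linear arboricity conjecture, for which see~\cite{CDGHMM,FFJ,LP}. That they be isomorphic would take us almost to the bound in Theorem~\ref{thm:wormald}. To our knowledge, however, $(d,t)=(3,2)$ is the only pair with $d>t\ge2$ for which isomorphic factorisations of any kind were known to exist in all large connected graphs meeting the divisibility condition. We show that, once $t$ is large, they exist throughout the range $d<2t$.

\begin{theorem}\label{thm:main}
There is a constant $t_0$ such that the following holds for all $t\ge t_0$ and $d<2t$. Every sufficiently large connected $d$-regular graph $G$ with $t\mid e(G)$ has an isomorphic factorisation into $t$ parts. Moreover, the sizes of the components of the factors are bounded in terms of $t$.
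\end{theorem}

Since almost all $d$-regular graphs with $d\ge3$ are connected, Theorem~\ref{thm:wormald} shows that the first assertion is false for every $d>2t$. With the bound on the components included, the theorem also fails for $d=2t$, as each factor then contains a cycle and $G$ may have large girth. Taking $t=\lceil(d+1)/2\rceil$, we obtain the isomorphic parts predicted by Conjecture~\ref{conj:klpy} for all large $d$, although our parts need not be linear forests.

Our strategy comes from Das, Pokrovskiy and Sudakov~\cite{DPS}. They take a random colouring whose classes are nearly isomorphic, and remove the errors with gadgets, called reducers, placed in pairs of oppositely coloured balls. We replace these pairs with $t$-tuples of balls whose colours are cyclically shifted. The main work lies in the random colouring, which in~\cite{DPS,KLPY} rests on Thomassen's decomposition of cubic graphs into two forests of short paths~\cite{Tho}. Alon, Ding, Oporowski and Vertigan~\cite{ADOV} proved that graphs of maximum degree $2t-1$ have $t$-edge-colourings with bounded monochromatic components, but we need more. The colours must be nearly balanced, and every component must have copies all over $G$, as otherwise we would have no reducer for it.

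In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from the existence of a local random rule that splits a graph into forests of what we call slim trees. We construct this rule in Section~\ref{sec:slim}, and Section~\ref{sec:conclusion} contains some open problems.

\medskip
\noindent{\bf Notation.}\,
Graphs are finite and simple. A \emph{colouring} $\chi$ assigns an element of $\Z_t$ to each edge, and $\chi+j$ is obtained by adding $j$ to every colour. Monochromatic components have at least one edge, and $c_i(T)$ is the number of components of colour $i$ isomorphic to $T$. We write $N(v)$ for the neighbourhood of $v$ and $B_r(v)$ for the ball of radius $r$ around it. Implicit constants are absolute, apart from the dependences shown in subscripts. Throughout, $t$ is sufficiently large.

\section{Proving the main theorem}\label{sec:proof}

We first find a colouring in which each type of component appears about equally often in every colour, and then make these counts agree exactly. The components of the first colouring will come from the following family.

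\begin{definition}
A tree is \emph{slim} if it has at most $t^2$ vertices and consists of a path, its \emph{spine}, with a rooted tree attached at each vertex of the path, where each rooted tree has depth at most $4$ and at most $t/20$ vertices. We write $\cT$ for the set of isomorphism types of subtrees of slim trees with at least one edge.
\end{definition}

\subsection{A nearly balanced colouring}

The outcome of the first stage is as follows.

\begin{prop}\label{prop:random}
For every $r\ge t^2$ there is $\gamma=\gamma(t,r)>0$ such that, for every $\varepsilon>0$ and all sufficiently large $n$, each $n$-vertex graph $G$ of maximum degree at most $2t-1$ has a colouring with the following properties.
\begin{itemize}
\item[(a)] Every monochromatic component belongs to $\cT$.
\item[(b)] $|c_i(T)-c_j(T)|\le\varepsilon n$ for all $T\in\cT$ and $i,j\in\Z_t$.
\item[(c)] There are at least $\gamma n$ tuples of vertices $(v_h)_{h\in\Z_t}$ such that, for each $h$, some isomorphism from $G[B_r(v_0)]$ to $G[B_r(v_h)]$ takes $v_0$ to $v_h$ and adds $h$ to every colour. All the balls, over all the tuples, are pairwise disjoint.
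\end{itemize}
\end{prop}

The colouring will be produced by a random rule that is local, rarely fails, and treats the colours alike. We prove the next proposition in Section~\ref{sec:slim}.

\begin{prop}\label{prop:rule}
For every $(2t-1)$-regular graph $G$ there are independent random variables $\omega=(\omega_v)_{v\in V(G)}$ with finite ranges, events $(\mathcal B_v)_{v\in V(G)}$, and a colouring $\chi_\omega$ determined by $\omega$, such that the following hold.
\begin{itemize}
\item[(a)] Each event, and the colour of each edge, depends on $t^{O(1)}$ variables. Each variable affects $t^{O(1)}$ events and edges.
\item[(b)] Each event has probability $e^{-\Omega(\log^2t)}$. If none of them holds, every monochromatic component of $\chi_\omega$ is a slim tree.
\item[(c)] There is a map $\sigma$, acting on each coordinate of $\omega$ by a probability-preserving permutation, that leaves every $\mathcal B_v$ invariant and satisfies $\chi_{\sigma\omega}=\chi_\omega+1$ whenever none of the events holds.
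\end{itemize}
\end{prop}

The Lov\'asz Local Lemma gives an outcome avoiding all these events, but does not tell us that this outcome is balanced. We therefore use the parallel algorithm of Moser and Tardos. The estimate below is the one obtained in its analysis in~\cite[Sections~4 and~5]{MT}, with all weights equal to $1/D$ and slack $1/2$.

\begin{theorem}\label{thm:mt}
Consider $N$ events, each determined by some of a finite set of independent random variables. Suppose that, for some $D\ge2$, each event has probability at most $1/(2eD)$ and shares variables with at most $D-1$ others. Sample all the variables. Then, in each round, choose a maximal family of variable-disjoint events that currently hold, and resample their variables. The expected number of resamplings of events after the first $k$ rounds is at most $2^{-k}N$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
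By repeatedly doubling $G$ and joining the two copies of each vertex of degree less than $2t-1$, we embed it in a $(2t-1)$-regular graph on at most $4^tn$ vertices. Apply Proposition~\ref{prop:rule} to this graph, and run the algorithm of Theorem~\ref{thm:mt} with $D=t^{O(1)}$. To choose the maximal families, fix a partition of the events into $D$ variable-disjoint classes, and go through the classes greedily. Almost surely the algorithm stops with no event holding. Let $\chi$ be the resulting colouring restricted to $G$, and note that it satisfies (a). The choice of events to resample depends only on which events hold, so Proposition~\ref{prop:rule}(c) shows that $\chi$ and $\chi+1$ have the same distribution.

The \emph{type} of a vertex $v$ is the isomorphism type of the coloured graph $G[B_r(v)]$ rooted at $v$. There are $\kappa=\kappa(t,r)$ possible types. Let $N_\tau$ count the vertices of type $\tau$. By symmetry, $\E N_\tau=\E N_{\tau+h}$ for every $h\in\Z_t$.

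To see that $N_\tau$ is concentrated, let $N_\tau^{k}$ be the same count for the colouring given by the values of the variables after $k$ rounds. One resampling changes $O_{t,r}(1)$ types, so $\E|N_\tau-N_\tau^k|=O_{t,r}(2^{-k}n)$. The type of a vertex after $k$ rounds depends on $O_{t,r,k}(1)$ independent samples, each of which affects $O_{t,r,k}(1)$ vertices. Hence $N_\tau^k$ has variance $O_{t,r,k}(n)$, and
\[
\E\,|N_\tau-\E N_\tau|\le O_{t,r}(2^{-k}n)+O_{t,r,k}(\sqrt n).
\]
Taking first $k$ and then $n$ large, we find an outcome with
\begin{equation}\label{eq:types}
\sum_{\tau}\sum_{h\in\Z_t}|N_\tau-N_{\tau+h}|\le\min\{\varepsilon,1/(2\kappa)\}\,n .
\end{equation}

Since $r\ge t^2$, the type of a vertex determines the monochromatic components that contain it. Thus $|V(T)|\,c_i(T)$ is the sum of $N_\tau$ over a certain set of types, and shifting these types by $j-i$ gives the sum for $c_j(T)$. Property (b) now follows from~\eqref{eq:types}.

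For (c), take a type $\tau$ with $N_\tau\ge n/\kappa$. By~\eqref{eq:types}, each shift of $\tau$ is the type of at least $n/(2\kappa)$ vertices. Select the tuples greedily, with $v_h$ of type $\tau+h$. Each selected vertex rules out the at most $(2t)^{2r+1}$ vertices within distance $2r$ of it, so we obtain $\Omega_{t,r}(n)$ tuples.
\end{proof}

\subsection{Correcting the factorisation}

We now need gadgets that remove one unwanted component and create only smaller ones. As we have more than two colours, we can spend one of them on separating the gadget from the rest of the graph.

\begin{definition}[Reducer]
Let $T\in\cT$, and let $i,j$ be distinct colours. A \emph{$(T,i,j)$-reducer} is a copy of $T$ in $G$, together with two colourings $\psi_1,\psi_2$ of the set $R$ of all edges that meet this copy. In $\psi_1$, the edges of $T$ have colour $i$, and all other edges of $R$ have a fixed colour outside $\{i,j\}$. The colouring $\psi_2$ is the same, except that one pendant edge of $T$ has colour $j$.
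\end{definition}

However the rest of $G$ is coloured, switching from $\psi_1$ to $\psi_2$ has just two effects. A component $T$ of colour $i$ loses a leaf (and disappears if $T=K_2$), and a component $K_2$ of colour $j$ appears. The point of slim trees is that their reducers can be found everywhere.

\begin{lemma}\label{lem:embed}
Let $G$ be a connected graph with all degrees between $t$ and $2t-1$, whose order is large in terms of $t$. For every vertex $v$ and every $T\in\cT$, there is a copy of $T$ in $B_{t^2+4}(v)$.
\end{lemma}

\begin{proof}
We may assume that $T$ is slim. Embed its spine along a geodesic $v=x_0,x_1,x_2,\dots$, and embed the attached trees greedily, starting from their roots. When we extend the tree at $x_a$, we must pick an unused neighbour of a vertex within distance $3$ of $x_a$. If such a neighbour already belongs to the tree at $x_b$, then $|a-b|\le8$. So at most $17t/20<t$ of the neighbours have been used, and we can continue.
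\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d<t$ is the result from~\cite{EW} quoted above, so let $t\le d\le2t-1$. Take the colouring from Proposition~\ref{prop:random} with $r=3t^2$ and with $\varepsilon$ small in terms of $t$.

We describe one correction step. Given $T$, $i$ and $j$, take a tuple $(v_h)$ from property (c) that has not been used before. By Lemma~\ref{lem:embed}, there is a $(T,i,j)$-reducer whose edge set $R$ lies in $B_{t^2+5}(v_0)$. For each $h\in\Z_t$, recolour the copy of $R$ in $B_r(v_h)$ with $\psi_1+h$.

We claim that this changes none of the differences $c_a(X)-c_b(X)$, for any connected graph $X$ and colours $a,b$. The old components meeting $R$ have at most $t^2$ vertices, and each new component is made of edges of $R$ and pieces of these old components. So all the components that are destroyed or created lie in $B_{r-1}(v_0)$, and likewise for the other balls. If the recolouring around $v_0$ changes $c_a(X)$ by $\Delta_a$, then the one around $v_h$ changes it by $\Delta_{a-h}$. The total change $\sum_h\Delta_{a-h}$ does not depend on $a$, as claimed. We complete the step by switching from $\psi_1$ to $\psi_2$ around $v_0$ only.

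Now go through the trees $T\in\cT\setminus\{K_2\}$ in order of decreasing size. For each, use correction steps to remove copies of $T$ from the colours that have too many, until all the $c_i(T)$ are equal. This disturbs only the differences for smaller trees of $\cT$. When we finish, $c_i(X)$ is independent of $i$ for every connected graph $X\neq K_2$. Counting edges gives $\sum_i c_i(K_2)\equiv e(G)\equiv0\pmod t$, so we can equalise these counts as well, using $(K_2,i,j)$-reducers.

Each step changes any difference by at most $2$. Hence, if $s$ steps are made before we reach $T$, then $T$ requires at most $t(\varepsilon n+2s)$ more. Since $|\cT|=O_t(1)$, there are $O_t(\varepsilon n)\le\gamma n$ steps in total, and we do not run out of tuples.

The $t$ colour classes now have the same nontrivial components, and therefore the same number of isolated vertices. They are thus isomorphic. Every component belongs to $\cT$ or lies in a ball of radius $r$, and so has bounded size.
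\end{proof}

\section{Constructing slim forests}\label{sec:slim}

It remains to prove Proposition~\ref{prop:rule}, so let $G$ be $(2t-1)$-regular. We shall orient $G$ with all out-degrees equal to $t$ or $t-1$, and call the vertices of out-degree $t-1$ \emph{roots}. Each spine will be a directed path ending at a root of its own. Every vertex will give distinct colours to its out-arcs, in such a way that following a colour leads to a spine within four steps.

Where $G$ expands, spines with independent random colours bring every colour close to every vertex. This fails in dense parts of the graph. For instance, $K_{2t}$ has exactly $t$ roots, and each colour needs one of them. We therefore locate the dense parts first, and supply each with a spine of every colour. Treating dense spots separately, and building paths from matchings between random layers, are familiar ideas; see, for example,~\cite{FFJ,MMPS}.

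We use the parameters
\[
\lambda=\lceil\log^2t\rceil,\qquad \beta=\lambda^{-2},\qquad \delta=\lambda^{-4},\qquad m=\lambda^{10},\qquad K=m^5,
\]
and write $\Ot(x)$ for a quantity that is at most $\lambda^{O(1)}x$. An event is \emph{unlikely} if it has probability $e^{-\Omega(\lambda)}$, so a union of $t^{O(1)}$ unlikely events is unlikely. By the Local Lemma, we can avoid any family of unlikely events in which each shares variables with $t^{O(1)}$ others. We use Chernoff's inequality in the following form (see~\cite{AS} for both tools). If $X$ is a sum of independent random variables with values in $[0,b]$, and if $M\ge\E X$ and $0<\eta\le1$, then
\[
\mathbb P(|X-\E X|\ge\eta M)\le2\exp(-\eta^2M/(3b)).
\]

\subsection{The dense parts}

Fix a maximal family of edge-disjoint $4$-cycles in $G$. Let $H$ be their union, and let $J$ consist of the other edges. As $J$ has no $4$-cycle, any $N$ vertices span $O(N^{3/2})$ of its edges.

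Two distinct vertices are \emph{friends} if they have at least $t/K^3$ common neighbours in $H$. A \emph{cluster} is a set $C$ with $(2-\delta)t\le|C|<2t$ in which each vertex is a friend of all but at most $t/4$ of the others. A vertex is \emph{tight} if its neighbourhood contains a cluster of size at least $(2-\delta/2)t$.

Let $F(v)$ be the set of vertices with at least $t/K$ neighbours in $N(v)$. A vertex $y\in N(v)$ is an \emph{escape from $v$} if it has at least $\delta t/8$ neighbours outside $F(v)$, and at most $t^{2/3}$ edges of $J$ join it to $F(v)$.

\begin{lemma}\label{lem:dichotomy}
For every vertex $v$, all but $o(t)$ of its neighbours are tight or are escapes from $v$.
\end{lemma}

\begin{proof}
Counting walks of length two from $v$ gives $|F(v)|\le4Kt$. Thus $N(v)\cup F(v)$ spans $O((Kt)^{3/2})$ edges of $J$, and only $o(t)$ neighbours of $v$ send more than $t^{2/3}$ of them to $F(v)$.

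For $y\in N(v)$, let $L_y$ be the set of $H$-neighbours of $y$ in $F(v)$. Two non-friends lie together in fewer than $t/K^3$ of these sets, so the sets contain at most $16t^3/K$ ordered pairs of non-friends in total. As $\delta K\to\infty$, only $o(t)$ of them contain more than $\delta t^2/32$ such pairs.

Suppose $y$ is exceptional in neither way and is not an escape. Then $|L_y|\ge2t-1-\delta t/8-t^{2/3}$, and at most $\delta t/8$ vertices of $L_y$ have more than $t/4$ non-friends in $L_y$. Deleting these leaves a cluster of size at least $(2-\delta/2)t$.
\end{proof}

Call a cluster \emph{closed} if at most $\beta t^2$ edges leave it. Choose a maximal family of disjoint closed clusters, and let $W$ be the set of vertices with at least $\beta t$ neighbours in their union. Then choose a maximal family of disjoint clusters avoiding both $W$ and the first family; none of these is closed. We call the members of the two families \emph{cores}, and write $U$ for their union. By maximality, every tight vertex has at least $\delta t/2$ neighbours in $U\cup W$.

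We next enlarge the cores, one at a time, into disjoint \emph{cells}. To a core $C$ we add vertices that lie in no core or earlier cell and have at least $t/K$ neighbours in $C$. We stop when the size reaches $2t$ or no such vertex is left. The \emph{deficit} of the resulting cell $Z$ is $a(Z)=2t-|Z|$. Both $a(Z)$ and $|Z\setminus C|$ are at most $\delta t$.

Suppose $a(Z)>0$. Then every vertex outside the cells has fewer than $t/K$ neighbours in $C$. An \emph{exit} of $Z$ is an edge whose \emph{inner end} is in $C$ and whose \emph{outer end} is not in $Z$. Since $G$ is $(2t-1)$-regular, there are at least $a(Z)$ exits at each vertex of $C$. If $C$ is closed, let $X(Z)$ consist of exactly $a(Z)$ exits at each vertex of $C$, so that $|X(Z)|\ge a(Z)t$. Otherwise let $X(Z)$ consist of all the exits, so that $|X(Z)|\ge\beta t^2-2\delta t^2\ge\beta t^2/2$.

\subsection{The orientation}

The next lemma provides the part of the construction that does not involve colours. Its threads will become the spines in the expanding parts of $G$. Its links allow a cell with too few roots to continue some of its spines elsewhere.

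\begin{lemma}\label{lem:orient}
There is an orientation of $G$ with all out-degrees $t$ or $t-1$, a family of arc-disjoint directed paths called \emph{strands}, each of which is either a \emph{thread} or a \emph{link}, and a partition of the other arcs into sets $E_0,E_1,E_2,E_3$, such that the following hold.
\begin{itemize}
\item[(i)] Each thread has at most $m^2+2$ vertices. Each link has at most three vertices, starts in a cell, and ends outside that cell. Every vertex lies on at most $m$ threads and nine links.
\item[(ii)] The strands that end outside the cells end at distinct roots. For each cell, the number of its roots plus the number of links starting in it is at least $t$. Only $O(\beta t)$ strands are \emph{attached} to any cell, meaning that they end in it or are links starting in it.
\item[(iii)] If $x$ and $x'$ are friends, then $E_0$ contains $\Omega(t/K^3)$ directed paths of length two from $x$ to $x'$. If $Z$ is a cell with core $C$, then each vertex of $Z\setminus C$ has $\Omega(t/K)$ arcs of $E_0$ to $C$ and $\Omega(t/K)$ arcs of $E_0$ from $C$.
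\item[(iv)] Each vertex of $W$ sends $\Omega(\beta t)$ arcs of $E_1$ to $U$. Each tight vertex sends $\Omega(\delta t)$ arcs of $E_2$ to $U\cup W$.
\item[(v)] Each vertex $v$ either sends $\Omega(t)$ arcs of $E_3$ to tight vertices, or has $\Omega(\delta t^2)$ \emph{escape walks}. These are walks $vyz$ with $vy\in E_3$, $yz\in E_1$ and $z\notin F(v)$, where $z$ lies on exactly $m$ threads.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with some independent random choices. Each of our $4$-cycles is given one of its two cyclic orientations or is \emph{released}, each with probability $1/3$. Each edge of $J$ is released with probability $1/3$. Set $\ell=m^2$, and place each vertex in one of $q=\ell^2+4m\ell$ \emph{boxes} uniformly at random. The vertices in the last $4m\ell$ boxes are \emph{terminals}, so a vertex is a terminal with probability at most $4/m$.

The \emph{special sets} at a vertex $y$ are the set of edges of $J$ at $y$, and the sets of edges from $y$ to $U$, to $U\cup W$, and to the core of its cell (if it has one). We claim that some outcome has all the following properties.
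\begin{itemize}
\item[(S1)] Each vertex has $p\pm t^{2/3}$ released edges to each box, where $p=(2t-1)/(3q)$.
\item[(S2)] Each neighbourhood and each cell contains $O(t/m)$ terminals.
\item[(S3)] At least a quarter of each special set of size at least $t/K$ is released.
\item[(S4)] If $y\in N(v)$ has at least $\delta t/16$ edges of $H$ to vertices outside $F(v)$, then at least a quarter of them are directed away from $y$.
\item[(S5)] If $x$ and $x'$ are friends, there are $\Omega(t/K^3)$ directed paths of length two from $x$ to $x'$.
\item[(S6)] If $a(Z)>0$, then at least a quarter of the exits in $X(Z)$ are \emph{usable}: they are released, and their outer end lies in a cell or is not a terminal.
\end{itemize}
By Chernoff's inequality, each instance of (S1)--(S4) is unlikely to fail. For (S5), each path of length two in $H$ from $x$ to $x'$ is correctly directed with probability at least $1/9$. Each such path shares a $4$-cycle of our family with at most six others, so a seventh of them are independent, and Chernoff's inequality applies again. For (S6), it is unlikely that fewer than $0.3|X(Z)|$ of the exits are released. A vertex outside the cells is the outer end of fewer than $t/K$ of them, and $|X(Z)|\ge t$. So it is also unlikely that more than $0.05|X(Z)|$ end at terminals outside the cells. The Local Lemma now gives the required outcome, which we fix.

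\medskip

We next select $a(Z)$ usable exits from each cell $Z$ so that:
\begin{itemize}
\item their inner ends are distinct;
\item no two exits selected by the same cell share an outer end lying outside the cells;
\item each vertex is the outer end of at most eight selected exits, and $O(\beta t)$ selected exits have their outer end in any given cell.
\end{itemize}
This is a flow problem. An exit $uy$ of $Z$ carries flow from $Z$ through nodes for the inner end $u$, the pair $(Z,y)$, the outer end $y$, and the cell of $y$ if there is one. Our conditions are integer capacities on these nodes, so it suffices to find a fractional solution.

Spread the weight $a(Z)$ evenly over the usable exits in $X(Z)$. Each receives at most $4/t$ if the core is closed, and at most $8\beta/t$ otherwise. An inner end then carries at most $\max\{4\delta,16\beta\}<1$. A pair $(Z,y)$ with $y$ outside the cells carries at most $4/K$, and an outer end carries at most $8$. Finally, consider a cell $Z'$ with core $C'$. It receives $O(\beta t)$ from the cores that are not closed. Only $O(\beta t^2)$ edges join $Z'$ to the closed cores of other cells, because $|Z'\setminus C'|\le\delta t$ and $C'$ is either closed or disjoint from $W$. These also contribute $O(\beta t)$, so the selection exists.

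\medskip

We construct the threads in $m$ rounds, from released edges that are neither selected exits nor used in earlier rounds. Group the first $\ell^2$ boxes into layers $V_1,\dots,V_\ell$ of $\ell$ boxes each, and let $V_0=V_{\ell+1}=\emptyset$. Each round has $4\ell$ terminal boxes of its own. We group these into sets $P_0,Q_\ell$ of $\ell+1$ boxes each and single boxes $P_k,Q_k$ for $1\le k<\ell$, and we let $Q_0=P_\ell=\emptyset$.

For $0\le k\le\ell$, consider the available edges between $V_k\cup P_k$ and $V_{k+1}\cup Q_k$. By (S1), a vertex of $V_k$ has at least $(\ell+1)(p-t^{2/3})-O(m)$ of them. This exceeds $\ell(p+t^{2/3})$, which bounds the number sent to $V_k$ by any vertex on the other side. By Hall's theorem some matching covers $V_k$, and similarly some matching covers $V_{k+1}$. The union of the two contains a matching covering both sets (the Mendelsohn--Dulmage theorem), from which we drop any edges between terminals.

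Together, these $\ell+1$ matchings form disjoint paths on at most $\ell+2$ vertices, which cover all the layers and have terminals as their ends. These paths are the threads of the round. After all the rounds, each non-terminal lies on exactly $m$ threads. Each terminal lies on at most one thread, and is then an end of it.

\medskip

We now orient the edges that have no direction yet. Each vertex $v$ meets an odd number of them. We declare one to be \emph{spare} at $v$ and pair up the others, according to the following rules.
\begin{itemize}
\item Consecutive edges of a thread are paired.
\item If $v$ is the inner end of a selected exit, that exit is spare.
\item If $v$ is outside the cells and is an end of a thread, its edge on that thread is spare.
\item If $v$ is outside the cells, the selected exits at $v$ are paired with each other, except that one is spare if their number is odd.
\item Among the remaining edges we choose a spare one if none has been named. We pair the rest so that, in all but $O(1)$ pairs, both edges lie in the same special sets at $v$.
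\end{itemize}
The third and fourth rules do not conflict, because selected exits are usable. Each cell $Z$ has $2(t-a(Z))$ vertices that are not inner ends of selected exits, and we also pair up their spare half-edges. These pairs form one matching on the half-edges, and the edges themselves form another. The union of two matchings is bipartite, so we can orient the edges in such a way that exactly one half-edge in each pair points into its vertex.

Every out-degree is now $t$ or $t-1$, and a vertex is a root exactly when its spare edge points into it. The threads have become directed paths. Each selected exit $uy$ that is directed away from its inner end $u$ starts a link. If $y$ is in a cell, or $uy$ is spare at $y$, the link is $uy$. Otherwise $uy$ is paired at $y$ with an exit $u'y$ selected by a different cell, and the link is $uyu'$.

Property (i) is now clear. A strand that ends outside the cells does so along a spare edge, so these strands end at distinct roots. In a cell $Z$, each of the $a(Z)$ inner ends of selected exits starts a link or is a root, and exactly $t-a(Z)$ of the other vertices are roots. The bound on attached strands follows from (S2) and our selection of exits. This proves (ii).

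\medskip

Finally, call an arc \emph{free} if it is on no strand. By (S3) and the last pairing rule, a special set $S$ with $|S|\ge t/K$ contains $\Omega(|S|)$ free arcs in each direction. Together with (S5), this gives (iii) and (iv) with free arcs in place of each $E_j$.

By Lemma~\ref{lem:dichotomy}, each vertex $v$ sends $\Omega(t)$ free arcs to tight vertices or $\Omega(t)$ free arcs to escapes. An escape $y$ sends $\Omega(\delta t)$ free arcs to vertices outside $F(v)$. Indeed, either (S4) applies, or $y$ meets at least $\delta t/16$ edges of $J$. In the latter case $\Omega(\delta t)$ of these are free out-arcs, and at most $t^{2/3}$ go to $F(v)$. By (S2), only $o(\delta t)$ neighbours of $y$ are terminals, so (v) also holds for free arcs.

Put each free arc into one of $E_0,\dots,E_3$ uniformly at random. Each of the sets of arcs, and of arc-disjoint paths of length two, that we have just found has size at least $t/\lambda^{O(1)}$. By Chernoff's inequality and the Local Lemma, there is an outcome in which every $E_j$ contains a constant fraction of each of these sets.
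\end{proof}

\subsection{The spines}

Fix the structure given by Lemma~\ref{lem:orient}. In this subsection and the next we describe the random rule of Proposition~\ref{prop:rule}. It has a bounded number of steps, and in each step vertices, arcs, strands or cells make independent choices. Along the way we impose local \emph{requirements}. We check that each is unlikely to fail, assuming that the earlier requirements it relies on have been met. A family of vertex sets $(A_i)_{i\in\Z_t}$ is called \emph{sparse} if each vertex lies in $\Ot(1)$ of the sets, and each set has $\Ot(1)$ vertices in each neighbourhood and each cell.

In the first step, each thread draws a uniformly random colour. It keeps that colour unless the same colour is drawn by another thread that meets it or ends in the same cell, in which case it stays uncoloured. Each link draws $\lambda$ independent uniformly random colours. It takes the first one that is drawn by no other strand meeting it or attached to a common cell with it. These other strands draw $O(\lambda\beta t)\le t/2$ colours, so the link fails with probability at most $2^{-\lambda}$, and we require all links to succeed. Strands of the same colour are then disjoint, and the coloured strands attached to a cell have distinct colours.

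In the same step, each vertex of $U$ is \emph{marked} for each colour independently with probability $m/t$. Let $A_i$ consist of the vertices that are marked for $i$ or lie on a strand that drew $i$. We require $(A_i)$ to be sparse. We also require, for each vertex $y$, colour $i$ and $j\in\{1,2\}$, that
\begin{equation}\label{eq:marked}
\parbox{0.84\textwidth}{if $y$ sends $N\ge t/\lambda^5$ arcs of $E_j$ to $U$, then at least $mN/(2t)$ of them end at vertices marked for $i$.}
\end{equation}
By (i) and Chernoff's inequality, these requirements are unlikely to fail. Our last requirement for this step is that the events in the following claim do not occur.

\begin{claim}\label{claim:walks}
Let $v$ satisfy the second alternative of (v), with $N=\Omega(\delta t^2)$ escape walks, and let $i$ be a colour. It is unlikely that fewer than $mN/(4t)$ of these walks end on threads of colour~$i$.
\end{claim}

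\begin{proof}
Let $w(P)$ be the number of escape walks ending on the thread $P$, and put $\mu=mN/t=\Omega(\delta mt)$. Then $\sum_Pw(P)=\mu t$. A vertex outside $F(v)$ ends fewer than $t/K$ of the walks, so $w(P)\le(m^2+2)t/K\le2t/m^3$.

Group the threads by the cell in which they end, with each thread that ends outside the cells in a group of its own. Let a group contribute $w(P)$ if $P$ is its only member to draw $i$, and zero if there is no such $P$. The contributions are independent. As each group has $O(\beta t)$ members, their sum has mean $(1-o(1))\mu$, and so it is unlikely to be less than $\mu/2$.

From this sum we lose at most $w(P)$ for each ordered pair $(P,P')$ of distinct intersecting threads that both draw $i$. A thread meets fewer than $2m^3$ others. Hence the ordered intersecting pairs can be split into $8m^3$ classes, with no thread appearing twice in a class. The loss from one class is a sum of independent variables with mean at most $\mu/t$, and it exceeds $\mu/(32m^3)$ with probability $e^{-\Omega(\delta m)}$. The total loss is therefore unlikely to exceed $\mu/4$. Threads of colour $i$ are disjoint, so no walk is counted twice in what remains.
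\end{proof}

In the second step, we assign roots within each cell $Z$. Let $I_Z$ be the set of colours that appear on no link starting in $Z$. By (ii), $|I_Z|\ge t/2$ and $Z$ has at least $|I_Z|$ roots. We want distinct roots $\rho(Z,i)\in Z\setminus A_i$ for $i\in I_Z$. By sparseness, there is $b=\Ot(1)$ such that each colour excludes at most $b$ roots and each root is excluded by at most $b$ colours. Thus any colour has at least $b$ roots available, and any $b+1$ colours together have all the roots available. By Hall's theorem an assignment exists, and we choose one uniformly at random.

Any given root equals $\rho(Z,i)$ with probability $O(1/t)$. Indeed, when it does, we can swap it with the root of any of $t/2-\Ot(1)$ other colours, and the original assignment can be recovered from the new one. We add each $\rho(Z,i)$ to $A_i$, and require that $(A_i)$ remain sparse. The cells choose independently, so this is unlikely to fail.

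For each cell $Z$ and colour $i$, we now list the following vertices of $Z$:
\begin{itemize}
\item first, the last vertex of the strand of colour $i$ ending in $Z$, if there is one;
\item then, in a fixed order, the vertices marked for $i$ that lie on no strand of colour $i$;
\item finally, $\rho(Z,i)$ if $i\in I_Z$, and otherwise the first vertex of the link of colour $i$ starting in~$Z$.
\end{itemize}
The entries are distinct and belong to $A_i$. Each pair $(z,z')$ of consecutive entries is a \emph{request} of colour $i$. A cell has $\Ot(1)$ requests of each colour, and a vertex is in $\Ot(1)$ requests.

In the third step, we join the two vertices of each request by a directed path in $E_0$. Let $C$ be the core of their cell. A \emph{candidate} for $(z,z')$ is a directed walk from $z$ to $z'$, generated by the following uniformly random choices, in which all arcs belong to $E_0$. If $z\in C$ put $x=z$, and otherwise choose an out-neighbour $x$ of $z$ in $C$. Define $x'$ from $z'$ in the same way, using in-neighbours. Choose a common friend $c\in C$ of $x$ and $x'$, of which there are at least $t$. Finally, choose the middle vertices of directed paths of length two from $x$ to $c$ and from $c$ to $x'$. By (iii), each inner vertex of the walk is chosen from at least $t/\lambda^{O(1)}$ options, all within one cell or one neighbourhood.

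Each request generates $\lambda$ independent candidates. For a vertex $y$ and a colour $i$, the expected number of candidates of colour $i$ with $y$ as an inner vertex is $\Ot(1/t)$. For the roles $x$, $x'$ and $c$, this holds because only the requests in the cell of $y$ matter. For $y$ to be a middle vertex, $c$ must be one of its $2t-1$ neighbours. Each neighbour can play the role of $c$ for $\Ot(1)$ candidates of colour $i$, and each of these picks both that neighbour and $y$ with probability $\Ot(1/t^2)$.

Let $A_i'$ consist of $A_i$ and the vertices of all candidates of colour $i$. We require that $(A_i')$ be sparse and that each vertex lie on $\Ot(1)$ candidates. By the last paragraph and Chernoff's inequality, these bounds are unlikely to fail.

A candidate of colour $i$ is \emph{good} if it is a path, it shares no arc with a candidate of another request, and its inner vertices avoid both $A_i$ and the candidates of other requests of colour $i$. Fix a request, and condition on the candidates of all the others, assuming they obey the above bounds near this request. Each inner vertex of a new candidate must then avoid $\Ot(1)$ of its options because the vertex is taken. It must avoid $\Ot(1)$ more because an arc joining it to an already determined vertex is taken. So the candidate is good with probability $1-\Ot(1/t)$, and it is unlikely that none of the $\lambda$ candidates is good. We require each request to have a good candidate, and give the first one the colour of the request.

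The arcs of colour $i$ now form disjoint directed paths, which are our \emph{spines}. Indeed, at most one strand of colour $i$ is attached to any cell. Each component therefore consists of at most one strand and the paths through at most two lists, joined end to end. It follows that each spine has $\Ot(1)$ vertices. By (ii) and the choice of the $\rho(Z,i)$, every spine ends at a root, and no two spines, of whatever colours, end at the same root.

Let $S_i^0$ be the set of vertices on spines of colour $i$. It contains the threads of colour $i$ and all vertices marked for $i$. As $S_i^0\subseteq A_i'$, the family $(S_i^0)$ is sparse.

\subsection{The remaining edges}

We now grow trees from the spines in three rounds, $j=1,2,3$. In round $j$, each arc $yz\in E_j$ independently receives at most one \emph{label}, where each colour $i$ with $z\in S_i^{j-1}$ is chosen with probability $\lambda/t$. If a vertex $y\notin S_i^{j-1}$ has out-arcs labelled $i$, it gives colour $i$ to the first of them, in a fixed order. We obtain $S_i^j$ by adding all such vertices $y$ to $S_i^{j-1}$.

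In each round, we require every vertex to have at most $2\lambda$ in-arcs with any one label, and to lie in $\Ot(1)$ of the sets $S_i^j$. The second requirement ensures that the labels in the next round can be drawn. Both are unlikely to fail, by Chernoff's inequality. Note that, given the earlier rounds, different vertices join $S_i^j$ independently. If $y$ sends at least $s$ arcs of $E_j$ to $S_i^{j-1}$, where $s\le t/\lambda$, then $y\in S_i^j$ with probability at least $\lambda s/(2t)$.

We also require the bounds in the following claim, whose failure we show to be unlikely.

\begin{claim}\label{claim:spread}
For every colour $i$, each tight vertex sends $\Omega(\lambda^5)$ arcs of $E_2$ to $S_i^1$, and each vertex sends $\Omega(\lambda^6)$ arcs of $E_3$ to $S_i^2$.
\end{claim}

\begin{proof}
By Chernoff's inequality, it suffices to bound each count in expectation, given the preceding steps. By (iv) and~\eqref{eq:marked}, each vertex of $W$ sends $\Omega(\beta m)=\Omega(\lambda^8)$ arcs of $E_1$ to $S_i^0$. It thus lies in $S_i^1$ with probability $\Omega(\lambda^9/t)$. A tight vertex sends $\Omega(\delta t)$ arcs of $E_2$ to $U$, or $\Omega(\delta t)$ to $W$. In the first case, $\Omega(\lambda^6)$ of them end in $S_i^0$, by~\eqref{eq:marked}. In the second case, we expect $\Omega(\lambda^5)$ of them to end in $S_i^1$. This gives the first bound.

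Given that bound, each tight vertex lies in $S_i^2$ with probability $\Omega(\lambda^6/t)$. This gives the second bound for vertices $v$ satisfying the first alternative of (v). For any other $v$, let $s_y$ count the escape walks $vyz$ with $z\in S_i^0$. By Claim~\ref{claim:walks} we have $\sum_ys_y=\Omega(\lambda^6t)$, and by sparseness each $s_y$ is $\Ot(1)$. We therefore expect $\Omega(\lambda^7)$ arcs of $E_3$ from $v$ to end in $S_i^1\subseteq S_i^2$.
\end{proof}

In the last step, all uncoloured arcs become pendant edges of our trees. Each arc is \emph{allowed} each colour independently with probability $\theta=\lambda^{-5}$. We require that at most $2\theta t$ in-arcs of any vertex be allowed any one colour, which is unlikely to fail.

For a vertex $u$, let $L$ be the set of its uncoloured out-arcs, and let $I=\{i:u\notin S_i^3\}$. Form a bipartite graph on $L\cup I$ by joining $uw$ to $i$ if $uw$ is allowed $i$ and $w\in S_i^3$. We require this graph to have a matching covering $L$, and we colour $L$ by a uniformly random such matching.

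\begin{claim}\label{claim:hall}
It is unlikely that no matching covers $L$.
\end{claim}

\begin{proof}
Condition on everything before the third round of growth, and on the labels of the out-arcs of $u$ in that round. This determines $L$ and $I$, and we may assume that $|I|\ge t/2$. For each $i\notin I$, the vertex $u$ has exactly one out-arc of colour $i$, unless a spine of colour $i$ ends at $u$. The exception occurs for at most one colour, and only if $u$ has out-degree $t-1$. Hence $|L|\le|I|$.

Let $uw\in L$, and let $B$ be a set of colours. By Claim~\ref{claim:spread}, the probabilities that the out-arcs of $w$ receive a label from $B$ in the third round sum to at least $\alpha\lambda^7|B|/t$, for an absolute constant $\alpha>0$. So $w$ lies in no $S_i^3$ with $i\in B$ with probability at most $\exp(-\alpha\lambda^7|B|/t)$. Apply this to the random subset of $B$ that $uw$ is allowed. For $B\subseteq I$, we find that $uw$ has no neighbour in $B$ with probability at most
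\[
\bigl(1-\theta+\theta e^{-\alpha\lambda^7/t}\bigr)^{|B|}=\exp\bigl(-\Omega(\lambda^2|B|/t)\bigr).
\]
These events are independent for different arcs $uw$.

If Hall's condition fails, there are nonempty sets $A\subseteq L$ and $B\subseteq I$ with $|A|+|B|=|I|+1$ and no edges between them. Let $k$ be the size of the smaller set. The larger set has at least $t/4$ elements and, since $|L|\le|I|$, it omits fewer than $k$ elements of its side. There are thus at most $2t^{2k}$ such pairs for each $k$, and the probability of failure is at most
\[
\sum_{k\ge1}2t^{2k}\exp\bigl(-\Omega(\lambda^2k)\bigr)=e^{-\Omega(\lambda^2)}.\qedhere
\]
\end{proof}

The rule is now complete, and we can verify its properties.

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
Suppose that all requirements are met. Then every edge is coloured. After the spines were built, each new arc of colour $i$ joined a vertex that had no edge of that colour to a tree of colour $i$ from an earlier step. Each monochromatic component is therefore a spine with trees of depth at most four attached. Each attached tree has at most
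\[
(1+2\lambda)^3(1+2\theta t)=O(t/\lambda^2)
\]
vertices. As the spine has $\Ot(1)$ vertices, the component is slim.

Let $\Gamma$ be the graph in which two vertices are joined if they are adjacent in $G$, lie in a common cell, or lie on a common strand. Its maximum degree is $O(t)$. We place each choice and each instance of a requirement at a vertex it concerns, in a way that does not depend on colours. Each then refers only to what has happened within bounded distance in $\Gamma$, and there are $t^{O(1)}$ requirements at each vertex. If a requirement fails, we skip the later choices and requirements that rely on it, directly or indirectly, and give colour $0$ to any edges left uncoloured. As the number of steps is bounded, this too has an effect only within bounded distance in $\Gamma$. Let $\mathcal B_v$ be the event that some requirement at $v$ is tested and fails. We have shown that it is unlikely, which proves (b).

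Let $\omega_v$ be a table containing an independent sample for each choice made at $v$ and each possible local history on which that choice may depend. Running the rule from these tables gives $\chi_\omega$. Balls of bounded radius in $\Gamma$ have $t^{O(1)}$ vertices, so (a) holds.

Finally, adding $1$ to all colours preserves the distributions of our choices and the set of requirements at each vertex. The fixed orders used to break ties do not involve colours. Let $\sigma$ act on each table by adding $1$ to all colours, both in its samples and in the choices and histories that index them. This map satisfies (c).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For large $t$ and every $d\ne2t$, Theorems~\ref{thm:wormald} and~\ref{thm:main} determine whether divisibility guarantees an isomorphic factorisation of a large connected $d$-regular graph into $t$ parts. Regularity played little role, and the same proof covers large connected graphs with all degrees between $t$ and $2t-1$. We end with the cases that our argument does not reach.

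\paragraph{The borderline degree}
When $d=2t$ the divisibility condition is automatic, and Petersen's theorem splits the graph into $t$ two-factors. However, the components of the factors can no longer be kept bounded, so corrections within balls of bounded radius seem insufficient.

\begin{ques}
Does every large connected $2t$-regular graph have an isomorphic factorisation into $t$ parts?
\end{ques}

\paragraph{Few parts and small graphs}
Our reducers work for every $t\ge3$. The assumption that $t$ is large comes from the construction of the random colouring, and we expect that Theorem~\ref{thm:main} holds without it. The size and connectivity of $G$ are used to provide many reducers. It would be interesting to know whether every $d$-regular graph $G$ with $d<2t$ and $t\mid e(G)$ has an isomorphic factorisation into $t$ parts.

\paragraph{Simpler factors}
Since $\varepsilon$ in our proof can be arbitrarily small, all but $o(n)$ edges of an $n$-vertex graph can be placed in components that belong to $\cT$. The other components arise around the reducers, and may contain cycles. A natural next step towards Conjecture~\ref{conj:klpy} would be to show that the factors in Theorem~\ref{thm:main} can be taken to be forests.

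\end{document}
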